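# A four-point proof of the Lipschitz estimates for local and nonlocal Hamilton–Jacobi equations with Ornstein–Uhlenbeck drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chasseigne, Ley and Nguyen proved weighted Lipschitz estimates, uniform in the discount factor and in time, for unbounded solutions of nondegenerate Hamilton–Jacobi equations with an Ornstein–Uhlenbeck drift and a merely sublinear Hamiltonian. We give a short proof that treats local and nonlocal diffusions together. A truncated Lyapunov function removes the weight. The remaining unweighted estimate follows from the triangle inequality and Hopf's barrier, applied to two pairs of points. No preliminary Hölder estimate is needed.

## 1. The theorem and previous work

Fix $\mu>0$ and put
$$\phi(x)=e^{\mu\sqrt{1+|x|^2}},\qquad \mathcal Lu=-\mathcal Fu+b(x)\cdot Du .$$
We consider the equations
$$\lambda u+\mathcal Lu+H(x,Du)=f(x)\quad\text{in }\mathbb R^N,\qquad\lambda>0,\tag{1}$$
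$$u_t+\mathcal Lu+H(x,Du)=f(x)\quad\text{in }\mathbb R^N\times(0,T),\qquad u(\cdot,0)=u_0.\tag{2}$$
The functions $b,H,f,u_0$ are continuous, and there are $\alpha,\kappa,C_0>0$ such that
$$(b(x)-b(y))\cdot(x-y)\ge\alpha|x-y|^2,\qquad |H(x,p)|\le\kappa(1+|p|),\tag{3}$$
$$|f(x)-f(y)|,\ |u_0(x)-u_0(y)|\le C_0|x-y|\,(\phi(x)+\phi(y)).\tag{4}$$
The diffusion $\mathcal F$ is of one of two types.

**Local case.** Here $\mathcal Fu=\operatorname{tr}(A(x)D^2u)$, where $A=\sigma\sigma^T\ge\rho I$, $\rho>0$, and $\sigma$ is bounded and Lipschitz. In this case we set $\beta=2$.

**Nonlocal case.** Here
$$\mathcal Fu(x)=\int\big[u(x+z)-u(x)-Du(x)\cdot z\,\mathbf 1_{|z|<1}\big]\,\nu(dz),$$
where $\nu\ge0$ and $\int_{|z|<1}|z|^2\,d\nu+\int_{|z|\ge1}\phi\,d\nu<\infty$. Moreover, there is $\beta\in(1,2)$ such that, for each unit vector $\omega$, there are $\eta=\eta_\omega\in(0,1)$ and $c_\omega>0$ with
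$$\int_{\{|z|<\gamma,\ |\omega\cdot z|\ge(1-\eta)|z|\}}|z|^2\,\nu(dz)\ge c_\omega\,\eta^{\frac{N-1}2}\gamma^{2-\beta}\qquad(0<\gamma\le1).\tag{5}$$

These are the hypotheses of [CLN], except that (5) is required only for $\gamma\le1$. By *the data* we mean $N,\mu,\alpha,\kappa,C_0,|b(0)|$ and $\mathcal F$.

**Theorem 1** ([CLN, Theorems 2.1 and 3.1]). *There is a constant $C$ depending only on the data, hence not on $\lambda$ or $T$, with the following properties.*

*(a) Every continuous viscosity solution of (1) with $u=o(\phi)$ at infinity satisfies*
$$|u(x)-u(y)|\le C|x-y|\,(\phi(x)+\phi(y))\qquad(x,y\in\mathbb R^N).$$

*(b) If $u\in C(\mathbb R^N\times[0,T))$ is a viscosity solution of (2) and $u=o(\phi)$ uniformly in $t$, then $u(\cdot,t)$ satisfies the same bound for all $t\in[0,T)$.*

This is the main result of [CLN]. That paper also has separate results for degenerate equations with Lipschitz $H$ and large $\alpha$, which are not discussed here.

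### Previous work

Fujita, Ishii and Loreti [FIL] treated $\mathcal F=\Delta$, $b=\alpha x$ and Lipschitz $H=H(p)$, with a Gaussian weight.

The only proof of Theorem 1 that I know is the one in [CLN]. It applies the Ishii–Lions method [IL] to a product of the form $\psi(|x-y|)(\phi(x)+\phi(y)+\mathrm{const})$ and estimates all the resulting cross terms. The local case uses two specially adapted orthonormal frames. The nonlocal case takes two passes, Hölder and then Lipschitz, and imports cone estimates of Barles, Chasseigne, Ciomaga and Imbert [BCCI, Lemma 12 and Corollary 9]. Three different profiles $\psi$ are constructed.

Related results also use two-point arguments. Porretta and Priola [PP] prove global Lipschitz bounds for local equations with unbounded coefficients. Porretta [P] proves weighted oscillation decay for linear equations with confining drift, allowing jump kernels comparable to $|z|^{-N-\beta}$. Ciomaga, Lê, Ley and Topp [CLLT] treat bounded solutions with coercive Hamiltonians, again passing from Hölder to Lipschitz.

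### What is new

1. **The weight is removed first.** Subtracting and adding a truncation of $\phi$ reduces the theorem to an unweighted statement. No cross terms arise.
2. **One argument covers both diffusions, in one pass and with one profile.** The operator never acts on the profile. Ellipticity is used only on an explicit smooth barrier. The only external result is the standard theorem on sums, needed only in the local case.
3. **Less is used.** Of $f$ we use only the bound $|f-f(0)|\le C\phi$. Of $\nu$ we use (5) as written, with one possibly wide cone per direction.

To explain the last point, the proof in [CLN] takes $\eta$ as small as it wishes (see the proof of Proposition 2.1 there). In effect it uses a lower bound on all narrow cones, as is assumed explicitly in [CLLT, (L4)]. That is stronger than (5). For $N\ge2$, put the measure $e^{-\mu|t|}|t|^{-1-\beta}dt$ on each coordinate axis. The sum satisfies (5) with $1-\eta=N^{-1/2}$, but gives no mass to narrow cones around the diagonal. The proof below covers such measures.

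Several ingredients are classical. The Lyapunov property of $\phi$ comes from [FIL, CLN], and Lyapunov functions are used additively in [P]. Touching with a profile like $r-Kr^{1+\theta}$, and treating jumps inside and outside a cone differently, follow [IL, BCCI]. The barrier is that of Hopf's lemma. Applying a weak estimate to increments to gain regularity is in the spirit of [CC, §5.3]. I have not seen the four-point argument of Section 3 elsewhere.

## 2. Conventions

The letters $c,C$ denote positive constants depending only on the data.

**Nonlocal viscosity inequalities.** Suppose a $C^2$ function touches a subsolution $u=O(\phi)$ locally from above at $x$, with gradient $p$. By definition, the subsolution inequality holds with the test function in the integral over $|z|\le\gamma$ and with $u$ in the rest, for all small $\gamma$. The function
$$z\mapsto u(x+z)-u(x)-p\cdot z\,\mathbf 1_{|z|<1}$$
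is bounded above by a $\nu$-integrable function. Let $\gamma\to0$. Monotone convergence shows that this function is integrable, and that the inequality holds with its integral as the value of $\mathcal Fu(x)$. The same applies to supersolutions and to parabolic equations. We use only this form of the inequalities.

**Theorem on sums** [CIL, Theorem 3.2]. Let $u_1,\dots,u_k$ be continuous, and let $\Theta$ be $C^2$ near an interior local maximum point $\hat x$ of $\sum u_i(x_i)-\Theta(x_1,\dots,x_k)$. For every $\tau>0$ there are symmetric matrices $X_i$ with
$$(D_{x_i}\Theta(\hat x),X_i)\in\overline J^{2,+}u_i(\hat x_i),\qquad \operatorname{diag}(X_1,\dots,X_k)\le D^2\Theta(\hat x)+\tau I .$$

**Uniformity in (5).** If $|\omega'-\omega|<(1-\eta_\omega)/2$, then $|\omega'\cdot z|\ge(1-\eta_\omega)|z|/2$ on the cone in (5). Finitely many such neighbourhoods cover the unit sphere. Hence there is $c_0\in(0,1)$ such that
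$$\int_{\{|z|<\gamma,\ |\omega\cdot z|\ge c_0|z|\}}|z|^2\,\nu(dz)\ge c_0\gamma^{2-\beta}\qquad(|\omega|=1,\ 0<\gamma\le1).\tag{6}$$

## 3. The unweighted estimate

**Proposition 2.** *There is $\varepsilon>0$, depending only on the data, with the following property. Let $\lambda\ge0$. Let $v\le w$ be continuous and $O(\phi)$, with $v\to-\infty$ and $w\to+\infty$ at infinity. Suppose that, in the viscosity sense,*
$$\lambda v+\mathcal Lv\le\kappa|Dv|+\varepsilon,\qquad\lambda w+\mathcal Lw\ge-\kappa|Dw|-\varepsilon.\tag{7}$$
*Then $v(x)-w(y)\le|x-y|$ for all $x,y$.*

The idea is to look at segments on which $v(x)-w(y)$ exceeds a concave modulus by nearly the largest amount. By concavity, two such segments cannot lie end to end. Hopf's barrier shows that the diffusion forces two of them to lie almost end to end.

**Proof.** Let $0<\varepsilon\le\frac12$. Let $\psi\in C^1([0,\infty))$ be concave, strictly so near $0$, with $\psi(0)=0$ and $\varepsilon\le\psi'\le1$. We fix $\varepsilon$, $\psi$ and an exponent $n\ge1$ in Step 4. The constants in Steps 1–3 do not depend on these choices.

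Since $\psi(t)\le t$, it suffices to rule out
$$m:=\max_{x,y}\,\big[v(x)-w(y)-\psi(|x-y|)\big]>0 .$$

**Step 1. The triangle inequality.** Let the maximum be attained at $(\bar x,\bar y)$. Since $v\le w$, we have $r:=|\bar x-\bar y|>0$. Let $t\mapsto h+qt$ be the tangent line to $\psi$ at $r$:
$$q=\psi'(r)\in[\varepsilon,1],\qquad h=\psi(r)-r\psi'(r)>0 .$$
By concavity,
$$E(x,y):=m+h+q|x-y|-v(x)+w(y)\ge0,\qquad E(\bar x,\bar y)=0 .$$
For any four points we have
$$v(x')-w(y)\le m+h+q\big(|x'-y'|+|y'-x|+|x-y|\big),\qquad v(x)-w(y')\le m+|x-y'| .$$
Adding these and using $q\le1$ gives
$$E(x,y)+E(x',y')\ge h-2|x-y'|.\tag{8}$$

**Step 2. The four-point minimum.** Put $\delta=h/3$ and
$$g(a)=\delta\big(1+|a|^2/\delta^2\big)^{-n},\qquad\Phi(x,y,x',y')=E(x,y)+E(x',y')-g(x-y').$$
The function $g$ is smooth, strictly decreasing in $|a|$, and takes values in $(0,\delta]$. Since $E\to\infty$ at infinity, $\Phi$ has a minimum point $(x,y,x',y')$. Write
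$$a=x-y',\qquad s=|a|,\qquad r_1=|x-y|,\qquad r_2=|x'-y'| .$$
We claim that
$$\delta<s\le\min(r,\,r_1+r_2),\qquad v(x)-w(y)>qr_1,\qquad v(x')-w(y')>qr_2.\tag{9}$$

Comparison with the point $(\bar x,\bar y,\bar x,\bar y)$ gives
$$0\le E(x,y)+E(x',y')\le g(a)-g(\bar x-\bar y)<\delta .$$
Thus $s\le r$, and (8) yields $s>\delta$. Both values of $E$ are less than $h$, which gives the last two inequalities in (9). If $E(x,y)\le E(x',y')$, comparison with $(x,y,x,y)$ gives $g(a)\ge g(x-y)$, so $s\le r_1$. Otherwise comparison with $(x',y',x',y')$ gives $s\le r_2$.

This proves (9). Since $v\le w$, it also follows that $r_1,r_2>0$.

**Step 3. The equation.** We show that there are $c,C_1,n_0>0$, depending only on the data, such that for $n\ge n_0$
$$\alpha q(r_1+r_2)+\alpha s|Dg(a)|+c\,n^2\frac{g(a)}{s^2}\min(s,1)^{2-\beta}\le C_1\big(q+|Dg(a)|\big).\tag{10}$$

Let $\omega=(x-y)/r_1$ and $\omega'=(x'-y')/r_2$. Freezing three variables in $\Phi$ gives test functions touching $v$ from above at $x,x'$ and $w$ from below at $y,y'$. Their gradients at $x,y,x',y'$ are, respectively,
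$$q\omega-Dg(a),\qquad q\omega,\qquad q\omega',\qquad q\omega'-Dg(a).$$
Take the alternating sum of the four inequalities (7). The $\lambda$-terms have a nonnegative sum by (9). Since $-Dg(a)=|Dg(a)|\,a/s$, the drift terms add up to
$$q\,(b(x)-b(y))\cdot\omega+q\,(b(x')-b(y'))\cdot\omega'+|Dg(a)|\,(b(x)-b(y'))\cdot\frac as .$$
Using (3) and $\varepsilon\le q$, we get
$$\alpha q(r_1+r_2)+\alpha s|Dg(a)|-S\le C\big(q+|Dg(a)|\big),$$
where
$$S=\mathcal Fv(x)-\mathcal Fw(y)+\mathcal Fv(x')-\mathcal Fw(y').$$
In the local case, the Hessians in $S$ stand for the matrices supplied by the theorem on sums. It remains to prove
$$S\le Cq-c\,n^2\frac{g(a)}{s^2}\min(s,1)^{2-\beta}.\tag{11}$$
In both cases we use $s^2\le\delta^2+s^2\le2s^2$.

*Local case.* Apply the theorem on sums to $v,-w,v,-w$, with $\Theta=q|x-y|+q|x'-y'|-g(x-y')$ and $\tau=q$. Call the matrices $X,-Y,X',-Y'$. On a vector $(\xi,\zeta,0,0)$ the matrix inequality gives
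$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le\frac q{r_1}|\xi-\zeta|^2-D^2g(a)\xi\cdot\xi+q(|\xi|^2+|\zeta|^2).$$
Sum over the pairs $(\xi,\zeta)$ of corresponding columns of $\sigma(x)$ and $\sigma(y)$. Because $\sigma$ is bounded and Lipschitz, $|\sigma(x)-\sigma(y)|^2\le Cr_1$. Doing the same for $(x',y')$, we obtain
$$S\le Cq-\operatorname{tr}\big[(A(x)+A(y'))D^2g(a)\big].$$
Now
$$D^2g(a)=g(a)\Big[\frac{4n(n+1)\,a\otimes a}{(\delta^2+s^2)^2}-\frac{2nI}{\delta^2+s^2}\Big]\ge\frac{g(a)}{s^2}\Big[n^2\,\frac{a\otimes a}{s^2}-2nI\Big].$$
So the trace is at least $(2\rho n^2-Cn)\,g(a)/s^2$. This proves (11) for large $n$.

*Nonlocal case.* The alternating sum of the four gradients is zero, so $S=-\int J\,d\nu$, where
$$J(z)=\big[E(x+z,y+z)-E(x,y)\big]+\big[E(x'+z,y'+z)-E(x',y')\big].$$
Use the minimality of $\Phi$, first translating both pairs by $z$, and then translating one pair at a time. This gives
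$$J(z)\ge0,\qquad J(z)\ge g(a+z)+g(a-z)-2g(a).$$
We use the second bound on the cone
$$\Gamma=\{z:\ |z|<c_0\min(s,1),\ |a\cdot z|\ge c_0s|z|\}$$
and the first bound elsewhere. We have
$$g(a\pm z)=g(a)(1+t_\pm)^{-n},\qquad t_\pm=\frac{|z|^2\pm2a\cdot z}{\delta^2+s^2}>-1 .$$
Here $t_++t_-\le2|z|^2/s^2$, and on $\Gamma$ one of $t_\pm$ is at most $-c_0|z|/(2s)$. Taylor's formula gives $(1+t)^{-n}\ge1-nt+\frac12n^2\min(t,0)^2$ for $t>-1$. Hence
$$J(z)\ge\Big(\frac{c_0^2n^2}8-2n\Big)\frac{g(a)}{s^2}|z|^2\qquad(z\in\Gamma).$$
For large $n$, integration and (6) give (11). This proves (10) in both cases.

**Step 4. Conclusion.** Since $s\le r_1+r_2$, (10) implies $s\le R:=\max(1,C_1/\alpha)$. Therefore $\min(s,1)\ge s/R$ and
$$|Dg(a)|\le2n\,g(a)/s\le2nR^{\beta-1}g(a)s^{-\beta}.$$
Inserting these in (10) gives
$$\big(cn^2R^{\beta-2}-2C_1nR^{\beta-1}\big)\,g(a)s^{-\beta}\le C_1q .$$
Fix $n\ge n_0$, depending only on the data, so that the bracket is at least $C_1$. Then $g(a)\le qs^\beta$.

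On the other hand, $s>\delta$ gives $g(a)\ge2^{-n}\delta^{2n+1}s^{-2n}$. Thus $\delta^{2n+1}\le2^nq\,s^{2n+\beta}$. Since $h=3\delta$ and $3\sqrt2<5$,
$$h\le5\,q^{\frac1{2n+1}}\min(r,R)^{1+\theta},\qquad\theta:=\frac{\beta-1}{2n+1}>0.\tag{12}$$

The numbers $n,R,\theta$ do not depend on $\varepsilon$ or $\psi$. We now choose these so that (12) fails for every $r>0$. Let
$$\psi'(t)=\max(1-Kt^\theta,\ \varepsilon),\qquad K=6(1+\theta)/\theta .$$
The two expressions in the maximum agree at $r_0=((1-\varepsilon)/K)^{1/\theta}\ge(2K)^{-1/\theta}$. We can therefore fix $\varepsilon$ so small that $\varepsilon^{1/(2n+1)}R^{1+\theta}\le r_0^{1+\theta}$.

We have $q\le1$ if $r\le r_0$, and $q=\varepsilon$ if $r>r_0$. In both cases (12) gives $h\le5\min(r,r_0)^{1+\theta}$. But
$$h=\int_0^r\big(\psi'(t)-\psi'(r)\big)\,dt=6\min(r,r_0)^{1+\theta},$$
a contradiction. ∎

## 4. Removing the weight: proof of Theorem 1(a)

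**Lemma 3.** *For every $M\ge1$ there is a smooth function $V\ge0$ that vanishes on $\{\phi\le M\}$ and satisfies*
$$\phi-2M\le V\le\phi,\qquad\mathcal LV-\kappa|DV|\ge\phi-CM,$$
*where $C$ depends only on the data.*

**Proof.** Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. Let $V=M\chi(\phi/M)$. Only the differential inequality needs proof.

We have $|D\phi|+|D^2\phi|\le C\phi$, and $\chi''(\phi/M)=0$ unless $\phi\le2M$. Hence $V+|DV|+|D^2V|\le C\phi$, and so $|\mathcal FV|\le C\phi$. In the nonlocal case this uses $\phi(x+z)\le\phi(x)\phi(z)$ and the integrability assumptions on $\nu$.

By (3), $b(x)\cdot x\ge\alpha|x|^2-|b(0)||x|$. Since $DV=\mu\chi'(\phi/M)\,\phi\,x/\sqrt{1+|x|^2}$, it follows that
$$\mathcal LV-\kappa|DV|-\phi\ge\big(\alpha\mu|x|\,\chi'(\phi/M)-C\big)\phi .$$
The right side is nonnegative where $\phi\ge2M$ and $\alpha\mu|x|\ge C$. At all other points $\phi\le C'M$, so it is at least $-CC'M$. ∎

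**Proof of Theorem 1(a).** By (4), $f$ and $u_0$ are locally Lipschitz with slope at most $2C_0\phi$. Integrating along a ray gives
$$|f(x)-f(0)|,\ |u_0(x)-u_0(0)|\le2C_0\int_0^{|x|}e^{\mu(1+t)}\,dt\le C\phi(x).\tag{13}$$
Subtracting $f(0)/\lambda$ from $u$, we may assume $f(0)=0$. Then
$$|H(x,p)-f(x)|\le\kappa|p|+\Lambda\phi(x)$$
for a constant $\Lambda$ depending only on the data. Given $M\ge1$, set
$$v=u-\Lambda V,\qquad w=u+\Lambda V .$$
Then $v\le w$. Since $u=o(\phi)$, we have $v\to-\infty$ and $w\to+\infty$ at infinity. Lemma 3 and $\lambda V\ge0$ give, in the viscosity sense,
$$\lambda v+\mathcal Lv\le\kappa|Dv|+\Lambda\big(\phi+\kappa|DV|-\mathcal LV\big)\le\kappa|Dv|+CM .$$
Likewise $\lambda w+\mathcal Lw\ge-\kappa|Dw|-CM$. Apply Proposition 2 to $v$ and $w$ multiplied by $\varepsilon/(CM)$. This gives
$$u(x)-u(y)\le\frac{CM}\varepsilon|x-y|+\Lambda\big(V(x)+V(y)\big).\tag{14}$$
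For given $x,y$, choose $M=\phi(x)+\phi(y)$, so that $V(x)=V(y)=0$. Exchanging $x$ and $y$ completes the proof. ∎

## 5. The Cauchy problem: proof of Theorem 1(b)

**Proposition 4.** *Let $\varepsilon$ be as in Proposition 2. Let $v\le w$ be continuous on $\mathbb R^N\times[0,T]$ and satisfy the growth conditions of that proposition uniformly in $t$. Suppose that (7) holds for $0<t<T$ with $v_t,w_t$ in place of $\lambda v,\lambda w$, and that $v(x,0)-w(y,0)\le\varepsilon|x-y|$. Then $v(x,t)-w(y,t)\le|x-y|$ for $0\le t<T$.*

**Proof.** It suffices to prove the conclusion for $v-\tau/(T-t)$ with $\tau>0$. This function satisfies the same inequalities and tends uniformly to $-\infty$ as $t\to T$. Call it $v$.

Repeat Steps 1 and 2 with all functions evaluated at a common time $t$, taking the maximum and the minimum also over $t\in[0,T)$. Every minimum point of $\Phi$ satisfies (9). Since $q\ge\varepsilon$, (9) and the initial condition force $t>0$.

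To obtain (10), give the four points separate times $t_1,\dots,t_4$ and add $k\sum_i(t_i-t_1)^2$ to $\Phi$. The resulting function has a minimum, which is at most $\min\Phi$, and its minimum points stay in a fixed compact set. As $k\to\infty$, a subsequence of them converges to a point with equal times that minimizes $\Phi$. For large $k$ in this subsequence we therefore have $0<t_i<T$, $r_1,r_2>0$ and $s>\delta$.

Step 3 applies at these points. There are no $\lambda$-terms. The four time derivatives cancel, because the added term is invariant under a common shift of the times. The proof of (11) moves only the space variables; in the local case, apply the theorem on sums in space-time and test it on spatial vectors.

Letting $k\to\infty$ gives (10) at a minimum point of $\Phi$. Step 4 then gives the same contradiction. ∎

**Proof of Theorem 1(b).** By working on shorter time intervals, we may assume that $u$ is continuous up to time $T$. Subtract $f(0)t$ from $u$ and define $v,w$ as in Section 4. By (13), we may take $\Lambda$ so large that also $|u_0-u_0(0)|\le\Lambda\phi/4$. The differential inequalities for $v,w$ follow as before. We claim that
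$$v(x,0)-w(y,0)\le8C_0M|x-y| .$$
If $\phi(x),\phi(y)\le4M$, this follows from (4). Otherwise, $V\ge\phi-2M$ gives
$$\Lambda\big(V(x)+V(y)\big)\ge\tfrac\Lambda2\max(\phi(x),\phi(y))\ge u_0(x)-u_0(y),$$
so $v(x,0)-w(y,0)\le0$.

Thus Proposition 4 applies after multiplication by $\varepsilon/(CM)$, with $C$ large enough. It gives (14) for $u(\cdot,t)$, with a constant independent of $t$ and $T$. Taking $M=\phi(x)+\phi(y)$ finishes the proof. ∎
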